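# The Phase Transition of Non-Uniform Random MAX 2-SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random 2-CNF formula on $n$ variables stops being satisfiable at about $n$ clauses. Past that point, the natural quantity is its *deficit*, the least number of clauses that an assignment must violate.

Two questions about this transition date from 2003–04. Coppersmith, Gamarnik, Hajiaghayi and Sorkin determined the deficit at $(1+\varepsilon)n$ clauses up to a factor $\ln(1/\varepsilon)$ and asked for this gap to be closed. Scott and Sorkin solved MAX 2-SAT in linear expected time up to $n/2$ clauses and suggested that it stays easy on average up to $n$ clauses.

We settle both questions. There is a constant $\kappa>0$ such that the deficit is $(\kappa+o(1))\varepsilon^3n$ whenever $\varepsilon\to0$ and $\varepsilon^3n\to\infty$. For variables drawn with probabilities $p_1,\dots,p_n$, the same law holds with the same constant under a Lindeberg-type condition, with $n$ replaced by $(\sum p_i^2)^3/(\sum p_i^3)^2$. We also solve uniform random MAX 2-SAT exactly in linear expected time up to $n+O(n^{2/3})$ clauses.

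## 1 Introduction

Satisfiability of a 2-CNF formula can be decided in linear time. In contrast, MAX 2-SAT, the problem of satisfying as many clauses as possible, is NP-hard. Random formulas near the satisfiability threshold lie where these two problems separate. We study how many clauses of such a formula must be violated, and how long it takes to find an optimal assignment. We write $\operatorname{def}(\Phi)$ for the deficit of a formula $\Phi$.

### 1.1 Uniform Random MAX 2-SAT and two open questions

Chvátal and Reed [5] and Goerdt [11] located the threshold of uniform random 2-SAT at $m=n$ clauses. Bollobás et al. [3] showed that the transition has width $\Theta(n^{2/3})$.

Coppersmith, Gamarnik, Hajiaghayi and Sorkin [7] proved that the expected deficit is $\Theta(1)$ in this window. For $m=(1+\varepsilon)n$ with small fixed $\varepsilon>0$ and large $n$, they showed
$$\Omega\!\left(\frac{\varepsilon^3}{\ln(1/\varepsilon)}\right)\le\frac{\mathbb E\operatorname{def}(\Phi)}{n}\le\frac{\varepsilon^3}{3}+O(\varepsilon^4),\tag{1.1}$$
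and left the removal of the logarithm as an open problem. The corresponding problem for MAX CUT was solved in [8, 10].

For 2-SAT, Bayati, Gamarnik and Tetali [2] proved that $\mathbb E\operatorname{def}(\Phi)/n$ converges at every fixed density. Kim [13] described the pure literal core above the window. Very recently, Ravelomanana [16] found the limit law of the deficit at $m=n+xn^{2/3}$ for fixed $x$, in terms of random cubic kernels. To our knowledge, (1.1) has remained the best estimate above the window.

The second question is algorithmic. Scott and Sorkin [18] solve binary constraint optimization problems in linear expected time as long as the underlying random graph is at most critical. For MAX 2-SAT this covers $n/2+O(n^{2/3})$ clauses. They suggested that instances with up to about $n$ clauses should also be easy on average. The difficulty is that rare formulas with a large deficit contribute exponential terms to the expected running time.

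### 1.2 Non-Uniform Random 2-SAT

Variables in practical instances occur with very different frequencies, which motivated the models of Ansótegui, Bonet and Levy [1]. Friedrich and Rothenberger [9] analyzed random 2-SAT with an arbitrary ensemble of variable distributions $(p_1,\dots,p_n)$. Write
$$P_2=\sum_ip_i^2,\qquad P_3=\sum_ip_i^3,\qquad n^\star=P_2^3/P_3^2.$$
They showed that there is a sharp threshold at $m=1/P_2$ if $\max_i p_i^2=o(P_2)$, and that the threshold is coarse otherwise. They did not consider the optimization problem. We work in their model. The uniform distribution is the special case $P_2=1/n$, $n^\star=n$.

### 1.3 Our Results

Our first theorem gives the exact asymptotics of the deficit.

**Theorem 1.1.** *There is an absolute constant $\kappa\in[0.03,\,1/3]$ with the following property. Let $\Phi$ be a non-uniform random 2-SAT formula with $m=(1+\varepsilon)/P_2$ clauses. Suppose that $\varepsilon\to0$, $\varepsilon^3n^\star\to\infty$, and*
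$$\sum_ip_i^3\min\{1,\ \varepsilon p_iP_2/P_3\}=o(P_3).\tag{1.2}$$
*Then $\operatorname{def}(\Phi)/(\varepsilon^3n^\star)\to\kappa$ in probability. For the uniform distribution, (1.2) always holds and also $\mathbb E\operatorname{def}(\Phi)=(\kappa+o(1))\varepsilon^3n$.*

Our second theorem answers the algorithmic question. Running times refer to the word RAM.

**Theorem 1.2.** *There is a deterministic algorithm that finds an optimal assignment for every 2-CNF formula and has the following expected running time.*

1. *For every variable distribution and $m\le1/P_2$, it is polynomial in $n$.*
2. *For the uniform distribution, $n^{-1/3}\le\varepsilon\le1$ and $m\le(1+\varepsilon)n$, it is $O(n)+n^{2/5}e^{O(\varepsilon^3n)}$. In particular, it is linear for $m\le n+O(n^{2/3})$.*

### 1.4 Techniques

Friedrich and Rothenberger count bicycles and snakes, the chains of clauses that witness unsatisfiability. They sum the weight of such a structure variable by variable. Each variable inside a chain contributes a factor $mP_2$, and the junctions contribute higher power sums. The same factor $mP_2$ appears in our proofs in two ways.

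First, a variable with $a$ positive and $b$ negative occurrences links two clauses of a chain in $ab$ ways. The total number of links has mean about $m\cdot mP_2$. We compare it with the number of clauses, as Cooper, Frieze and Sorkin [6] do for prescribed degrees. The rescaled difference turns out to be a martingale under pure literal elimination. It shows that about $8\varepsilon^3n^\star$ junctions survive, and an exponential version of it gives tail bounds (Section 3).

For the uniform distribution, this description of the core is essentially due to Kim [13], and an exponential tail inside the window appears in [16]. Our time parametrization is that of Janson and Luczak [12].

The junctions form a random cubic formula that no longer depends on the $p_i$. We analyze it with the interpolation method [2, 17] and with locally maximal assignments [14] (Section 4).

Second, we bound $\mathbb E\,3^{\operatorname{def}}$ by the expected number of edge-disjoint unions of cycles in an auxiliary multigraph, which is again controlled by $mP_2$ (Section 5). The base $3$ exceeds the base $2.3146$ of the parameterized algorithm of Lokshtanov et al. [15], and this yields Theorem 1.2.

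## 2 Preliminaries

We write $x_+=\max\{x,0\}$. An event holds *w.h.p.* if its probability tends to one.

### 2.1 Cores and Kernels

A formula is a multiset of clauses with two literals each, possibly of the same variable. An occurrence of a literal is a *slot*. A variable has *type* $(a,b)$ if it has $a$ positive and $b$ negative slots. Adding a clause raises the deficit by $0$ or $1$.

A literal is *pure* if its negation does not occur. Repeatedly deleting clauses that contain a pure literal leaves the *core*, the largest subformula without pure literals. Let $s(\Phi)$ be its number of clauses. Its *excess* is $\operatorname{ex}(\Phi)=\frac12\sum(a+b-2)$, summed over the types of the variables in the core. Neither quantity decreases when clauses are added.

The *kernel* arises from the core by suppressing every variable $X$ of type $(1,1)$. That is, we replace $(u\vee X),(\overline X\vee v)$ by $(u\vee v)$, or we delete $(X\vee\overline X)$.

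**Lemma 2.1.** *A formula, its core and its kernel have the same deficit. The kernel has at most $3\operatorname{ex}(\Phi)$ clauses. In time $O(n+m)$ one can compute the kernel, and extend an optimal assignment of the kernel to one of $\Phi$.*

*Proof.* Setting a pure literal to true is optimal. In a suppression, the best value of $X$ violates one of the two clauses if $u$ and $v$ are both false, and none otherwise. Every kernel variable has $a+b\ge3$, so $a+b\le3(a+b-2)$. With occurrence lists, each reduction can be performed and undone in constant time per clause. ∎

### 2.2 Random Models

Draw an infinite sequence of independent literals, where $X_i$ and $\overline{X_i}$ each have probability $p_i/2$. Cut it into consecutive pairs, and call a pair *proper* if its two variables differ.

**Definition 2.2.** The *non-uniform random 2-SAT formula* $\Phi(m)$ consists of the first $m$ proper pairs. The *slot model* $\Sigma(m)$, for real $m>0$, consists of the first $T$ literals, where $T$ is an independent Poisson variable of mean $2m$. If $T$ is odd, the last literal is paired with a literal of a new variable.

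The formula $\Phi(m)$ is the model of [9]. A given clause on $X_i$ and $X_j$ is drawn with probability $p_ip_j/(2(1-P_2))$.

In $\Sigma(m)$, the numbers of slots of the $2n$ literals are independent. They are Poisson with mean $\lambda_i=mp_i$ for both $X_i$ and $\overline{X_i}$. Given these numbers, the slots are paired uniformly at random.

## 3 Chains of Clauses and the Size of the Kernel

### 3.1 The peeling process

Give every slot of $\Sigma(m)$ an independent exponential lifetime of mean one. Let $a_i(t)$ and $b_i(t)$ count the slots of $X_i$ and $\overline{X_i}$ whose lifetime exceeds $t$. For fixed $t$, these are independent Poisson variables of mean $\lambda_ie^{-t}$. We call $X_i$ *heavy* at time $t$ if $a_i(t)b_i(t)>0$.

We reveal the pairing while removing slots. A slot that has not been removed is *present*. A present slot is *light* if its variable is not heavy. Starting at time $0$, repeat the following round.

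- If there is no light slot, stop, and call the current time $\tau$.
- Otherwise remove a light slot, chosen by a fixed rule. Wait until the lifetime of some present slot expires, remove that slot too, and pair the two.

By memorylessness, the expiring slot is uniform among the present ones. So the process generates part of a uniform pairing, and given its history, the slots left at time $\tau$ are paired uniformly.

Only light slots are removed before they expire. Hence a heavy variable has exactly $a_i(t)+b_i(t)$ present slots. A light slot carries a literal that is pure among the present slots. Therefore the slots left at time $\tau$ are exactly those of the core.

Let $H(t)$ be the number of present slots of heavy variables. For $t<\tau$, let $\ell(t)$ be the number of present slots while we wait, and put $\ell(\tau)=H(\tau)-1$. Then $\ell(0)\in\{T-1,T\}$, and before $\tau$ the value $\ell$ drops by two at rate $\ell$. Define
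$$R=2\sum_ia_ib_i-\ell,\qquad S=2\sum_ia_ib_i-H=\sum_i\big(a_i(b_i-1)_++b_i(a_i-1)_+\big).$$
The process $S$ is defined for all $t$ and is non-increasing. Before $\tau$, the difference $S-R$ is the number of light slots. Thus
$$R(t)\le S(t)\ \text{ for }t<\tau,\qquad R(\tau)=S(\tau)+1.\tag{3.1}$$

**Lemma 3.1.** *The process $M(t)=e^{2t}R(t)$, stopped at $\tau$, is a martingale. Before $\tau$, its predictable quadratic variation grows at rate*
$$4e^{4t}\Big(S-R+\sum_i\big(a_i(b_i-1)_+^2+b_i(a_i-1)_+^2\big)\Big).$$

*Proof.* The sum $\sum a_ib_i$ has drift $-2\sum a_ib_i$, and $\ell$ has drift $-2\ell$. So $R$ has drift $-2R$. The expiry of a light slot raises $R$ by $2$. The expiry of a positive slot of a heavy $X_i$ lowers $R$ by $2(b_i-1)$, and symmetrically for negative slots. ∎

### 3.2 The typical size

We need the following moments.

**Lemma 3.2.** *Let $a,b$ be independent Poisson variables of mean $x$, and let $f=a(b-1)_++b(a-1)_+$. Then*
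$$\mathbb Ef=x^2\psi(x),\qquad\operatorname{Var}f\le8x^3,\qquad\mathbb E\,a(b-1)_+^2\le x^3,$$
*where $\psi(x)=2(x-1+e^{-x})/x$ is increasing and satisfies $x-x\min\{1,x\}\le\psi(x)\le x$.*

*Proof.* We have $\mathbb E(b-1)_+=x-1+e^{-x}$ and $\mathbb E(b-1)_+^2\le\mathbb E\,b(b-1)=x^2$. Also $\operatorname{Var}(b-1)_+\le\operatorname{Var}b=x$. Hence
$$\operatorname{Var}\big(a(b-1)_+\big)=x^2\operatorname{Var}(b-1)_++x\,\mathbb E(b-1)_+^2\le2x^3.$$
The function $\psi$ increases because $(1-e^{-x})/x$ decreases. Its bounds follow from Taylor's theorem. ∎

Let $mP_2=1+\varepsilon$ with $\varepsilon>0$, and put
$$\mu=\sum_i\lambda_i^3,\qquad\theta=\frac{2\varepsilon m}{\mu},\qquad K=\mu\theta^3=\frac{8\varepsilon^3n^\star}{(1+\varepsilon)^3}.$$
Since $\sum\lambda_i=m$ and $\sum\lambda_i^2=(1+\varepsilon)m$, the Cauchy–Schwarz inequality gives $\mu\ge m$. Hence $\theta\le2\varepsilon$ and $K\le8\varepsilon^3m$. Condition (1.2) is equivalent to
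$$\sum_i\lambda_i^3\min\{1,\lambda_i\theta\}=o(\mu).\tag{3.2}$$

**Lemma 3.3.** *Assume $\varepsilon\to0$, $K\to\infty$ and (3.2). Then w.h.p. the core of $\Sigma(m)$ has $(1+o(1))K$ variables with exactly three slots, and $o(K)$ slots in total on variables with four or more slots.*

*Proof.* Fix $0<\delta\le1/8$. Define $t_1<t_2$ by $e^{-t_1}=(1+4\delta)\theta$ and $e^{-t_2}=(1-4\delta)\theta$. We first show that $t_1<\tau\le t_2$ w.h.p.

*The martingale stays near $\mu\theta$.* Up to an error of at most one, $M(0)$ equals $\sum_i(2a_ib_i-a_i-b_i)$ at time $0$. This sum has mean $2\varepsilon m=\mu\theta$ and variance
$$\sum_i(8\lambda_i^3-4\lambda_i^2+2\lambda_i)\le10\mu.$$
Let $\rho$ be the first time at which $|M-\mu\theta|>\delta\mu\theta$. Before $\min\{\tau,\rho\}$ we have $R>0$, and so $S-R\le S$. By Lemmas 3.1 and 3.2, the expected quadratic variation up to $\min\{\tau,\rho,t_2\}$ is at most
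$$\int_0^{t_2}4e^{4t}\cdot3\mu e^{-3t}\,dt\le\frac{24\mu}{\theta}.$$
Chebyshev's inequality at this stopping time gives $\Pr[\rho\le\min\{\tau,t_2\}]=O(1/(\delta^2K))$. So w.h.p.
$$|M(t)-\mu\theta|\le\delta\mu\theta\qquad\text{for all }t\le\min\{\tau,t_2\}.\tag{3.3}$$

*Locating $\tau$.* By Lemma 3.2, $e^{2t}S(t)$ has variance at most $8\mu e^t$ and mean $\sum_i\lambda_i^2\psi(\lambda_ie^{-t})$. This mean decreases in $t$. By (3.2), it is $(1+o(1))\mu e^{-t}$ at $t_1$ and $t_2$.

Thus w.h.p. $e^{2t_2}S(t_2)\le(1-3\delta)\mu\theta$. By (3.1) and (3.3), this rules out $\tau>t_2$.

Next consider the non-negative times $t_1-j\delta/2$ for $j=0,1,\dots$. At the $j$-th of them, Chebyshev's inequality shows that $e^{2t}S(t)\ge(1+3\delta)\mu\theta$ fails with probability $O(e^{-j\delta/2}/(\delta^2K))$. These probabilities sum to $o(1)$. Since $S$ is non-increasing, w.h.p. all $t\in[0,t_1]$ satisfy
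$$e^{2t}S(t)\ge e^{-\delta}(1+3\delta)\mu\theta>(1+\delta)\mu\theta.$$
By (3.1) and (3.3), this rules out $\tau\le t_1$.

*Counting junctions.* Let $J(t)$ be the number of heavy variables with at least three slots. Let $D(t)$ be the number of slots on heavy variables with at least four slots. Both are non-increasing.

Put $x=\lambda_ie^{-t}$. Variable $X_i$ is counted by $J(t)$ with probability at least $x^3e^{-2x}$ and at most $\mathbb E[a_ib_i(a_i+b_i-2)/2]=x^3$. Its expected contribution to $D(t)$ is at most
$$2x\Pr[\operatorname{Poisson}(2x)\ge3]\le3x^3\min\{1,x\}.$$
By (3.2) and independence, w.h.p. $J(t_1)$ and $J(t_2)$ are both $(1+O(\delta))K$, and $D(t_1)=o(K)$. The same then holds at time $\tau$. Finally, let $\delta\to0$. ∎

### 3.3 Large deviations in the uniform case

To bound expectations, we use an exponential version of $M$.

**Lemma 3.4.** *There are constants $c,C>0$ such that the following holds for the uniform distribution. If $n^{-1/3}\le\varepsilon\le1$, $m\le(1+\varepsilon)n$ and $y\ge C\varepsilon$, then $\Phi=\Phi(m)$ satisfies*
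$$\Pr\big[s(\Phi)>Cny^2\ \text{ or }\ \operatorname{ex}(\Phi)>Cny^3\big]\le Ce^{-cny^3}.$$

*Proof.* By taking $C$ large, we may assume that $n$ is large and $\varepsilon/y$ is small. We may also assume $y<1$, since $\operatorname{ex}\le s\le2n$.

With probability at least $1/2$, the formula $\Sigma((1+2\varepsilon)n)$ has at least $m$ proper pairs, and this event is independent of $\Phi$. The event in the lemma is preserved by adding clauses. So it suffices to prove the bound for this slot model, in which every $\lambda_i$ equals $\lambda=1+2\varepsilon\le2$.

*The martingale.* Let $t_0=\ln(1/y)$, and let $0<\eta\le1/2$ be a constant chosen below. For $t\le t_0$ put
$$w(t)=\frac1{1-\eta^2y^2e^{2t}},\qquad r(t)=\sqrt{w(t)-1}<1.$$
Then $w'=2w(w-1)$ and $r'=wr$. Define
$$u_a=(1+r)^a-1,\qquad\xi(a,b)=1+u_au_b,\qquad Z(t)=w^{-\ell/2}\prod_i\xi(a_i,b_i).$$
Variables that are not heavy have $\xi=1$. Since $\partial_tu_a=wa(u_a-u_{a-1})$, we have
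$$\partial_t\xi(a,b)+wa\big(\xi(a-1,b)-\xi(a,b)\big)+wb\big(\xi(a,b-1)-\xi(a,b)\big)=0.\tag{3.4}$$

We compute the drift of $Z$, relative to its current value. The time derivative of $w^{-\ell/2}$ contributes $-\ell(w-1)$. An expiring light slot contributes $w-1$. An expiring heavy slot that changes a factor $\xi$ to $\tilde\xi$ contributes $(w-1)+w(\tilde\xi-\xi)/\xi$. The $\ell$ terms $w-1$ cancel the first contribution. By (3.4), the remaining terms cancel the time derivatives of the factors $\xi$. Hence $Z$, stopped at $\min\{\tau,t_0\}$, is a martingale.

*Its initial value.* At time $0$, write $z=w^{-1/2}$. Since $\ell(0)\ge T-1$, the Poisson generating function gives
$$\mathbb EZ(0)\le2\Big(e^{2\lambda(z-1)}\big(1+(e^{\lambda zr}-1)^2\big)\Big)^n\le2\exp\big(n(\lambda^2-\lambda)r^2+O(nr^3)\big).$$
As $r(0)\le2\eta y$, there is an absolute constant $C_1$ with
$$\mathbb EZ(0)\le2\exp\big(C_1\eta^2ny^3(\varepsilon/y+\eta)\big).\tag{3.5}$$

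*Its final value.* We have $\xi(1,1)=w$. For $a,b\ge1$, the inequalities $u_b\ge r$ and $r\le1$ give
$$\xi(a+1,b)-\xi(a,b)=r(1+u_a)u_b\ge r^2\xi(a,b).$$
By symmetry and induction, $\xi(a,b)\ge w^{a+b-1}$.

Let $Y(t)=\frac12\sum(a_i+b_i-2)$, summed over the heavy variables. This process is non-increasing, and $Y(\tau)$ is the excess. If $\tau\le t_0$, then $\ell(\tau)<H(\tau)$ implies $Z(\tau)\ge w(\tau)^{Y(\tau)}$.

The number of variables with $(a_i(t),b_i(t))=(2,1)$ is binomial with mean $\Omega(ne^{-3t})$. Apply Chernoff bounds at the non-negative times $t_0,t_0-1,\dots$ and use monotonicity. For an absolute constant $c_1>0$, we obtain $Y(t)\ge c_1ne^{-3t}$ on all of $[0,t_0]$, except with probability $O(e^{-\Omega(ny^3)})$.

Suppose that this bound holds and that $\tau\le t_0$. Since $\ln w(t)\ge\eta^2y^2e^{2t}$, we get
$$\ln Z(\tau)\ge c_1\eta^2y^2ne^{-\tau}\ge c_1\eta^2ny^3.$$
Choose $\eta$ small and $C$ large enough that $C_1(\varepsilon/y+\eta)\le c_1/2$. Then (3.5) and Markov's inequality yield $\Pr[\tau\le t_0]=O(e^{-\Omega(ny^3)})$.

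*Conclusion.* If $\tau>t_0$, then $s\le H(t_0)$ and $\operatorname{ex}\le Y(t_0)$. A variable contributes to $H(t_0)$ only if $a_i+b_i\ge2$, and to $Y(t_0)$ only if $a_i+b_i\ge3$. Here $a_i+b_i$ is Poisson with mean at most $4y$. Therefore
$$\mathbb Ee^{H(t_0)}\le e^{O(ny^2)},\qquad\mathbb Ee^{Y(t_0)}\le e^{O(ny^3)}.$$
Markov's inequality completes the proof. ∎

## 4 Cubic Formulas and the Constant $\kappa$

For even $N$, let $\Gamma_N$ be the formula obtained by pairing uniformly at random the $3N$ slots of $N$ variables of type $(2,1)$. Let $d(N)=\mathbb E\operatorname{def}(\Gamma_N)$.

### 4.1 Existence of the limit

The next proof adapts the interpolation scheme of Salez [17] to signed slots.

**Lemma 4.1.** *There is a constant $\gamma$ such that $\operatorname{def}(\Gamma_N)/N\to\gamma$ in probability.*

*Proof.* Exchanging partners between two clauses changes the deficit by at most two. Exposing the pairs one at a time therefore gives a martingale with bounded differences, and $\operatorname{Var}\operatorname{def}(\Gamma_N)=O(N)$. It remains to show that $d(N)/N$ converges.

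By a theorem of de Bruijn and Erdős [4], $x_k/k$ converges for every non-negative sequence with $x_{k+l}\le x_k+x_l+O((k+l)^{2/3})$. So it suffices to prove, for even $N_1,N_2$ and $N=N_1+N_2$, that
$$d(N)\le d(N_1)+d(N_2)+O(N^{2/3}).\tag{4.1}$$

Let $A$ and $B$ be the slots of the first $N_1$ and the last $N_2$ variables. Let $F(\alpha,\beta,\chi)$ be the expected deficit of a uniform partial pairing with $\alpha$ pairs inside $A$, $\beta$ pairs inside $B$, and $\chi$ pairs across. Adding a uniform pair of a given kind on the free slots preserves uniformity. Thus $F$ is non-decreasing in each argument, with increments at most one. In particular,
$$F(\alpha,\beta,\chi)\le d(N_1)+d(N_2)+\chi.\tag{4.2}$$

Call a slot *bad* if its literal is false in every optimal assignment. A new clause raises the deficit exactly if both of its slots are bad. Suppose that each side has at least $h\ge2$ free slots, of which fractions $y_A$ and $y_B$ are bad.

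A new cross pair raises the deficit with probability $y_Ay_B$. A new pair inside $A$ does so with probability at least $y_A^2-1/h$, and similarly for $B$. Since $2y_Ay_B\le y_A^2+y_B^2$,
$$F(\alpha,\beta,\chi+1)\le\tfrac12F(\alpha+1,\beta,\chi)+\tfrac12F(\alpha,\beta+1,\chi)+\tfrac1h.\tag{4.3}$$

Condition $\Gamma_N$ on its triple $(\alpha_0,\beta_0,\chi_0)$, and let $h=\lceil N^{2/3}\rceil$. If $\chi_0\le2h$, apply (4.2). Otherwise decrease $\chi$ by $2h$, which lowers $F$ by at most $2h$ and frees $2h$ slots on each side.

Now repeatedly decrease $\chi$ by one and increase $\alpha$ or $\beta$ by one, according to a fair coin. Stop when $\chi=0$ or when one side has only $h$ free slots. The number of free slots in $A$ performs a simple random walk, and the total number of free slots is constant. By Kolmogorov's inequality, we stop with $\chi>0$ with probability at most $\chi_0/h^2$.

Apply (4.3) at each step and (4.2) at the end. This gives
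$$F(\alpha_0,\beta_0,\chi_0)\le d(N_1)+d(N_2)+2h+\frac{\chi_0}h+\frac{\chi_0^2}{h^2}.$$
As $\chi_0\le3N/2$, inequality (4.1) follows. ∎

### 4.2 Positivity of the limit

**Lemma 4.2.** *We have $\gamma\ge0.00375$.*

*Proof.* Take an optimal assignment with as many true variables as possible. Let it have $j$ false variables and $k$ violated clauses. Switching a false variable to true must strictly increase the number of violated clauses. Hence its negative slot is paired with a false slot, and neither of its positive slots lies in a violated clause.

We count the pairings with these properties for a given assignment.

- The violated clauses pair up $2k$ of the $N-j$ negative slots of true variables.
- The other $N+j-2k$ false slots are paired with true slots. These are the $j$ negative slots of false variables and $N-2k$ of the $2N-2j$ positive slots of true variables.
- The remaining $N-2j+2k$ true slots are paired among themselves.

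So the expected number of such assignments is at most
$$\binom Nj\binom{N-j}{2k}\binom{2N-2j}{N-2k}\frac{(2k-1)!!\,(N+j-2k)!\,(N-2j+2k-1)!!}{(3N-1)!!}.$$

Put $v=j/N$, $u=2k/N$ and $g(x)=x\ln x$. By Stirling's formula, this bound is $N^{O(1)}e^{N\varphi(v,u)}$, where $0\le v\le(1+u)/2$ and
$$\begin{aligned}\varphi(v,u)={}&g(2-2v)+g(1+v-u)-g(v)-g(1-v-u)-g(1-u)\\&-\tfrac12g(u)-\tfrac12g(1-2v+u)-\tfrac32\ln3.\end{aligned}$$
Its partial derivatives are
$$\partial_u\varphi=\ln\frac{(1-v-u)(1-u)}{(1+v-u)\sqrt{u(1-2v+u)}},$$
$$\partial_v\varphi=\ln\left(\frac{1-v-u}{1-v}\cdot\frac{1-2v+u}{1-v}\cdot\frac{1+v-u}{4v}\right).$$

Let $u_0=0.0075$. For $u\le u_0$, the first fraction has numerator above $0.48$ and denominator below $0.14$. So $\varphi(v,u)\le\varphi(v,u_0)$. The three factors in $\partial_v\varphi$ decrease in $v$, so $\varphi(\cdot,u_0)$ is concave.

Direct evaluation at $(0.219,u_0)$ gives $\varphi<-0.0014$ and $|\partial_v\varphi|<0.002$. Since $|v-0.219|<0.3$, the tangent line shows that $\varphi(v,u_0)<-0.0008$ for all admissible $v$. Summing over $j$ and over $k\le u_0N/2$, we find that w.h.p. $\operatorname{def}(\Gamma_N)>0.00375N$. ∎

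## 5 Cycles and an Exponential Moment of the Deficit

The next lemma holds for every variable distribution. It uses unit clause propagation, as does the upper bound in (1.1), together with the classical spin representation of even subgraphs.

**Lemma 5.1.** *Let $\Psi$ be a non-uniform random 2-SAT formula whose number of clauses is Poisson with mean $m$. If $\nu=mP_2/(1-P_2)<1$, then*
$$\mathbb E\,3^{\operatorname{def}(\Psi)}\le(1-\nu)^{-1/2}.$$

*Proof.* We construct an assignment and a multigraph $G$ on the variables. A variable is *waiting* if it has a value but has not been processed. Repeat the following until all variables are processed.

1. If no variable is waiting, set the first variable without a value to true.
2. Let $X$ be the first waiting variable, and let $u$ be its false literal.
3. For every other unprocessed variable $Y$, reveal the clauses $(u\vee Y)$ and $(u\vee\overline Y)$. Add one edge $XY$ to $G$ for each of them.
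4. For each such $Y$ that has no value and received an edge, choose the value that satisfies the first revealed clause. Call that edge a *tree edge*.
5. Mark $X$ as processed.

Each pair of variables is examined once, and the clauses examined have not been seen before. Put $m'=m/(1-P_2)$. The edge multiplicities of $G$ are then independent Poisson variables of mean $m'p_ip_j$. Given $G$, the signs of $Y$ in the revealed clauses are independent fair coins.

The processing order and the tree edges depend only on $G$, and the tree edges form a spanning forest. The number $q$ of other edges is therefore the dimension of the cycle space of $G$.

An unrevealed clause is satisfied by whichever of its variables is processed first. The clauses of tree edges are satisfied too. Each of the other $q$ clauses is violated independently with probability $1/2$. Consequently $\mathbb E\,3^{\operatorname{def}(\Psi)}\le\mathbb E\,2^q$.

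Now $2^q$ is the number of edge sets of $G$ in which all degrees are even. For uniform $\sigma\in\{\pm1\}^n$, this number equals $\mathbb E_\sigma\prod_{ij\in E(G)}(1+\sigma_i\sigma_j)$. Average over $G$, and let $\zeta$ be a standard normal variable. Then
$$\begin{aligned}\mathbb E\,2^q&=\mathbb E_\sigma\exp\Big(m'\sum_{i<j}p_ip_j\sigma_i\sigma_j\Big)\le\mathbb E_\sigma\exp\Big(\frac{m'}2\Big(\sum_ip_i\sigma_i\Big)^2\Big)\\&=\mathbb E_\zeta\prod_i\cosh\big(\sqrt{m'}\,p_i\zeta\big)\le\mathbb E_\zeta\,e^{\nu\zeta^2/2}=(1-\nu)^{-1/2}.\qquad∎\end{aligned}$$

## 6 Putting the Pieces Together

We first record a consequence of Lemma 3.4. In its setting, let
$$U=\max\big\{C^3\varepsilon^3n,\ n^{-1/2}(s/C)^{3/2},\ \operatorname{ex}/C\big\}.$$
Taking $y=(x/n)^{1/3}$ in the lemma gives
$$\Pr[U>x]\le Ce^{-cx}\qquad\text{for }x\ge C^3\varepsilon^3n.\tag{6.1}$$

**Proof of Theorem 1.1.** Put $\kappa=8\gamma$. Then $\kappa\ge0.03$ by Lemma 4.2.

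*The slot model.* Condition on the peeling process of $\Sigma(m)$. The core slots are paired uniformly. After suppression, the pairing of the kernel slots is still invariant under all permutations of these slots, so it is uniform too.

By Lemma 3.3, w.h.p. we can choose an even number $N=(1+o(1))K$ of kernel variables with three slots each, leaving only $o(K)$ other kernel slots. After negating some variables, all chosen variables have type $(2,1)$.

Delete the clauses that contain one of the other slots, and pair the freed slots of the chosen variables uniformly. By symmetry, the result is distributed as $\Gamma_N$. We changed only $o(K)$ clauses, so Lemmas 2.1 and 4.1 give, w.h.p.,
$$\operatorname{def}(\Sigma(m))=(\gamma+o(1))K=(\kappa+o(1))\varepsilon^3n^\star.$$

*A fixed number of clauses.* Fix $\eta\in(0,1)$ and let $m^\pm=(1\pm\eta\varepsilon)m$. The slot models $\Sigma(m^\pm)$ satisfy our hypotheses, with $(1\pm\eta+o(1))\varepsilon$ in place of $\varepsilon$.

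From $K\le8\varepsilon^3m$ we get $\sqrt m=o(\varepsilon m)$. Each of the two models has $O(1)$ improper pairs in expectation. Hence w.h.p. $\Sigma(m^+)$ contains $\Phi(m)$, and $\Phi(m)$ contains all but $o(K)$ clauses of $\Sigma(m^-)$. Letting $\eta\to0$ proves convergence in probability.

*The uniform case.* Here the left side of (1.2) is $\varepsilon P_3$. By Lemma 2.1, $\operatorname{def}\le3\operatorname{ex}\le3CU$. So (6.1) shows that $\operatorname{def}/(\varepsilon^3n)$ has bounded second moment, and its expectation also tends to $\kappa$. Finally, applying (1.1) with $\varepsilon\to0$ sufficiently slowly gives $\kappa\le1/3$. ∎

We use the following result for the algorithm.

**Theorem 6.1** (Lokshtanov et al. [15]). *Let $G$ be a graph whose maximum matching has size $h$, and let $k\ge0$. In time $2.3146^k|V(G)|^{O(1)}$, one can find a vertex cover of size at most $h+k$ or decide that none exists.*

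**Proof of Theorem 1.2.** Compute the kernel, and suppose that it has $h$ clauses. Form a graph on its $2h$ slots by joining two slots if they lie in the same clause or carry complementary literals.

The clauses form a perfect matching of this graph. An independent set picks one slot from each clause of a simultaneously satisfiable set of clauses, and every such set of clauses arises in this way. Thus a minimum vertex cover has size $h+\operatorname{def}(\Phi)$ and yields an optimal assignment.

Apply Theorem 6.1 for $k=0,1,\dots$ and extend the assignment with Lemma 2.1. Since $2.3146<3^{4/5}$, the running time is
$$O\big(n+m+3^{4\operatorname{def}/5}(1+\operatorname{ex})^{D}\big)\tag{6.2}$$
for an absolute constant $D$. Below we use the fact that a Poisson variable with integer mean is at least its mean with probability at least $1/2$.

*Part 1.* Deleting two clauses lowers the deficit by at most two. For $m>2$, Lemma 5.1 with mean $m-2$ has $\nu\le1-P_2\le1-1/n$. Hence $\mathbb E\,3^{\operatorname{def}}\le18\sqrt n$, which also holds trivially for $m\le2$. As $\operatorname{ex}\le m\le n$, the expectation of (6.2) is polynomial.

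*Part 2.* Let $\Phi'$ keep each clause of $\Phi$ independently with probability $\pi=\min\{1,(n-2)/m\}$. For large $n$ we have $\pi\ge e^{-2\varepsilon}$. With probability $\pi^s$ the whole core is kept, and then $\Phi'$ has the same deficit as $\Phi$. Therefore
$$\mathbb E\big[3^{\operatorname{def}(\Phi)}e^{-2\varepsilon s}\big]\le\mathbb E\,3^{\operatorname{def}(\Phi')}\le2\sqrt n.$$
For the last step, replace $m$ by a Poisson number of mean $m$, which costs a factor of at most two. The thinned formula then has a Poisson number of clauses with mean at most $n-2$, and Lemma 5.1 applies with $\nu\le1-1/(n-1)$.

Hölder's inequality now gives
$$\mathbb E\big[3^{4\operatorname{def}/5}(1+\operatorname{ex})^D\big]\le(2\sqrt n)^{4/5}\Big(\mathbb E\big[e^{8\varepsilon s}(1+\operatorname{ex})^{5D}\big]\Big)^{1/5}.$$
By the definition of $U$ and Young's inequality,
$$8\varepsilon s\le8C(\varepsilon^3n)^{1/3}U^{2/3}\le\frac c4U+O(\varepsilon^3n).$$
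Also $(1+\operatorname{ex})^{5D}=O(e^{cU/4})$. By (6.1), $\mathbb Ee^{cU/2}\le e^{O(\varepsilon^3n)}$. So the expectation of (6.2) is $O(n)+n^{2/5}e^{O(\varepsilon^3n)}$. ∎

## 7 Example Applications

### 7.1 Uniform Random MAX 2-SAT

**Corollary 7.1.** *For every $\delta>0$ there are $A,\varepsilon_0>0$ such that, for $m=(1+\varepsilon)n$ with $An^{-1/3}\le\varepsilon\le\varepsilon_0$,*
$$\big|\mathbb E\operatorname{def}(\Phi)-\kappa\varepsilon^3n\big|\le\delta\varepsilon^3n.$$

*Proof.* Otherwise there would be a sequence of counterexamples with $\varepsilon\to0$ and $\varepsilon^3n\to\infty$, contradicting Theorem 1.1. ∎

This includes small fixed $\varepsilon$, so the logarithm in (1.1) can be removed.

### 7.2 Power-Law Random MAX 2-SAT

**Corollary 7.2.** *Let $p_i$ be proportional to $i^{-1/(\beta-1)}$ with $\beta>4$. If $m=(1+\varepsilon)/P_2$, $\varepsilon\to0$ and $\varepsilon^3n\to\infty$, then w.h.p.*
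$$\operatorname{def}(\Phi)=(\kappa+o(1))\,\frac{(\beta-1)(\beta-4)^2}{(\beta-3)^3}\,\varepsilon^3n.$$

*Proof.* Comparing sums with integrals gives
$$nP_2\to\frac{(\beta-2)^2}{(\beta-1)(\beta-3)},\qquad n^2P_3\to\frac{(\beta-2)^3}{(\beta-1)^2(\beta-4)}.$$
The left side of (1.2), divided by $P_3$, is at most a constant times
$$\int_0^1x^{-3/(\beta-1)}\min\{1,\varepsilon x^{-1/(\beta-1)}\}\,dx.$$
This tends to zero by dominated convergence. ∎

### 7.3 Geometric Random MAX 2-SAT

**Corollary 7.3.** *Let $p_i$ be proportional to $b^{-i/n}$ with $b>1$. If $m=(1+\varepsilon)/P_2$, $\varepsilon\to0$ and $\varepsilon^3n\to\infty$, then w.h.p.*
$$\operatorname{def}(\Phi)=(\kappa+o(1))\,\frac{9(b-1)(b+1)^3}{8(b^2+b+1)^2\ln b}\,\varepsilon^3n.$$

*Proof.* Summing geometric series gives
$$n^{k-1}\sum_ip_i^k\to\frac{(b^k-1)(\ln b)^{k-1}}{k(b-1)^k}\qquad(k=2,3).$$
All $p_i$ are $\Theta(1/n)$, so (1.2) holds. ∎

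## 8 Discussion and Future Work

Near the threshold, the variable distribution affects random MAX 2-SAT through two numbers. The sum $P_2$ determines where the deficit starts to grow, and $P_2^3/P_3^2$ determines how fast it grows. The remaining constant $\kappa$ is eight times the limiting deficit per variable of a random cubic formula.

We have no closed form for $\kappa$, and the interval $[0.03,1/3]$ can certainly be narrowed. Theorem 1.1 also leaves out power laws with $3<\beta<4$, where a few variables dominate $P_3$. There we expect variables of high degree to survive in the kernel and to change the exponent $3$. Finally, Theorem 1.2 gives polynomial expected time up to $\varepsilon=O((\ln n/n)^{1/3})$. We do not know whether this range can be extended.

## References

1. C. Ansótegui, M. L. Bonet, J. Levy. Towards industrial-like random SAT instances. *IJCAI*, 2009.
2. M. Bayati, D. Gamarnik, P. Tetali. Combinatorial approach to the interpolation method and scaling limits in sparse random graphs. *Ann. Probab.* 41, 2013.
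3. B. Bollobás, C. Borgs, J. T. Chayes, J. H. Kim, D. B. Wilson. The scaling window of the 2-SAT transition. *Random Struct. Algorithms* 18, 2001.
4. N. G. de Bruijn, P. Erdős. Some linear and some quadratic recursion formulas II. *Indag. Math.* 14, 1952.
5. V. Chvátal, B. Reed. Mick gets some (the odds are on his side). *FOCS*, 1992.
6. C. Cooper, A. Frieze, G. B. Sorkin. Random 2-SAT with prescribed literal degrees. *Algorithmica* 48, 2007.
7. D. Coppersmith, D. Gamarnik, M. T. Hajiaghayi, G. B. Sorkin. Random MAX SAT, random MAX CUT, and their phase transitions. *Random Struct. Algorithms* 24, 2004.
8. H. Daudé, C. Martínez, V. Rasendrahasina, V. Ravelomanana. The MAX-CUT of sparse random graphs. *SODA*, 2012.
9. T. Friedrich, R. Rothenberger. The satisfiability threshold for non-uniform random 2-SAT. arXiv:1904.02027.
10. L. Gishboliner, M. Krivelevich, G. Kronenberg. On MAXCUT in strictly supercritical random graphs, and coloring of random graphs and random tournaments. *Random Struct. Algorithms* 52, 2018.
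11. A. Goerdt. A threshold for unsatisfiability. *J. Comput. Syst. Sci.* 53, 1996.
12. S. Janson, M. J. Luczak. A simple solution to the $k$-core problem. *Random Struct. Algorithms* 30, 2007.
13. J. H. Kim. Finding cores of random 2-SAT formulae via Poisson cloning. arXiv:0808.1599.
14. L. M. Kirousis, E. Kranakis, D. Krizanc, Y. C. Stamatiou. Approximating the unsatisfiability threshold of random formulas. *Random Struct. Algorithms* 12, 1998.
15. D. Lokshtanov, N. S. Narayanaswamy, V. Raman, M. S. Ramanujan, S. Saurabh. Faster parameterized algorithms using linear programming. *ACM Trans. Algorithms* 11, 2014.
16. V. Ravelomanana. Inside the critical window of random 2-SAT. arXiv:2612.39208.
17. J. Salez. The interpolation method for random graphs with prescribed degrees. *Combin. Probab. Comput.* 25, 2016.
18. A. D. Scott, G. B. Sorkin. Faster algorithms for MAX CUT and MAX CSP, with polynomial expected time for sparse instances. *RANDOM*, 2003. See also: Solving sparse random instances of Max Cut and Max 2-CSP in linear expected time. *Combin. Probab. Comput.* 15, 2006.
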